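\documentclass[12pt,twoside,reqno]{amsart}
\usepackage[margin=1.0in]{geometry}
\usepackage{amssymb,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Sq}{\operatorname{Sq}}

\title[On Fr\"oberg's conjecture for $n+o(n)$ forms]{On Fr\"oberg's conjecture and the Lefschetz properties for $n+o(n)$ general forms}
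\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that Fr\"oberg's conjecture for $n+o(n)$ general forms of degree $d$ in $n$ variables holds in all but a vanishing fraction of the relevant degrees. In characteristic zero, the Hilbert function has exactly the predicted value up to degree $(\frac12-o(1))n(d-1)$, while the algebra vanishes above degree $\frac12(n+1)(d-1)$. In the same degrees, every power of a general linear form has maximal rank. The result is uniform in $d$ and extends to forms of different degrees. Already for $n+2$ forms, the known range ended near $\frac13n(d-1)$, where powers of general linear forms acquire extra syzygies.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\F$ be a field of characteristic zero and $P_n=\F[x_1,\dots,x_n]$. A standard graded Artinian algebra has the \textit{Weak Lefschetz Property} (\textit{WLP}) if multiplication by a general linear form has maximal rank in each degree. It has the \textit{Strong Lefschetz Property} (\textit{SLP}) if this is true for all powers of that form. Stanley \cite{Sta} (see also \cite{Wat}) established SLP for monomial complete intersections. His theorem settles the case $r=n+1$ of Fr\"oberg's conjecture \cite{Fro}, according to which general forms $f_1,\dots,f_r$ of degrees $d_1,\dots,d_r$ satisfy
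\begin{equation}\label{froberg}
\mathrm{HS}\big(P_n/(f_1,\dots,f_r),t\big)=\left[\frac{\prod_{i=1}^r(1-t^{d_i})}{(1-t)^n}\right].
\end{equation}
The brackets discard the first non-positive coefficient and all later ones. The conjecture is also known for $n\le3$ \cite{Fro,Ani}, in certain degrees close to that of the generators \cite{HL,BDL}, and for many large values of $r$ \cite{Nen}. The case $r=n+2$, which includes WLP for general almost complete intersections, is open even for quadrics.

For $n+2$ forms, long ranges of degrees have been reached by specializing to powers of general linear forms. Crispin Qui\~nonez, Lundqvist and Nenashev \cite{CLN} obtained (\ref{froberg}) for quadrics up to degree about $n/3$. Booth, Singh and Vraciu \cite{BSV} asked for the first degree in which a general linear form fails to be injective modulo $n+1$ powers. They answered this for squares, showing that injectivity into degree $D>2$ holds exactly when $n\ge3D-2$, and they gave bounds for higher powers. Boij and Lundqvist \cite{BL} then proved that, apart from a few small cases, $n+2$ powers of exponent $d$ satisfy (\ref{froberg}) through degree $\lfloor((n+2)(d-1)+1)/3\rfloor$ and violate it in the next degree. They also showed that the offending syzygies persist for $n+k$ powers when $n$ is large. Since the algebra extends to degree about $n(d-1)/2$, powers of linear forms cannot decide the last third of the degrees.

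Our main result decides all but an arbitrarily small part of them, for any number of forms up to $(1+c)n$.

\begin{theorem}\label{main}
For every $\eps>0$ there is $c>0$ with the following property. Let $n<r\le(1+c)n$, let $f_1,\dots,f_r\in P_n$ be general forms of degrees $d_1\le\dots\le d_r$, and put
$$
A=P_n/(f_1,\dots,f_r),\qquad \tau=\frac12\sum_{i=1}^{n+1}(d_i-1).
$$
If $D$ lies outside the interval $(\tau-\eps nd_{n+1},\,\tau]$, then:
\begin{enumerate}[label=(\alph*)]
\item $\dim A_D$ is the coefficient of $t^D$ in the right-hand side of (\ref{froberg});
\item for a general linear form $v$ and every $p\ge1$, the map $\times v^p:A_{D-p}\to A_D$ has maximal rank. It is injective if $D$ is below the interval.
\end{enumerate}
\end{theorem}

Stanley's theorem gives $A_D=0$ for $D>\tau$, so the new content is in the lower range. When all degrees equal $d\ge2$, the excluded interval lies in $((1-4\eps)\tau,\tau]$. Theorem (\ref{main}) says nothing about the degrees in that interval, so the full conjecture remains open for $n+2$ forms. We do not estimate $c$.

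We will derive Theorem (\ref{main}) from a statement about complete intersections. All graded spaces in this paper live in non-negative degrees. Let $\theta_1,\dots,\theta_k$ be commuting homogeneous endomorphisms of positive degree of a graded space $M$, and let $D$ be a real number. We call the sequence \textit{regular up to degree $D$} if each $\theta_i$ is injective on those graded pieces of $M/(\theta_1,\dots,\theta_{i-1})M$ that it maps into degree at most $D$.

\begin{theorem}\label{ci}
For every $\eps>0$ there is $c>0$ with the following property. Let $C$ be the quotient of $P_n$ by $n$ general forms of degrees at most $d$, and let $\delta$ be its socle degree. Then $\lfloor cn\rfloor$ general linear forms are regular on $C$ up to degree $\delta/2-\eps nd$.
\end{theorem}

The constant $1/2$ is optimal even for one linear form, because the Hilbert function of $C$ is symmetric.

Here is the plan of the proof. Section 2 introduces a strengthening of regularity that passes to tensor products. This reduces Theorem (\ref{ci}) to the construction of complete intersections in a bounded number of variables with a bounded number of good linear forms. In Section 3 we allow matrices of forms of large degree in place of linear forms, and solve the resulting problem modulo squares. Section 4 replaces the matrices by ordinary forms of small degree. In Section 5 we spend a few of the defining equations on adjoining roots of these forms, which turns them into linear forms. This last step is not available for powers of linear forms.

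Several ingredients come from elsewhere. The computation in Proposition (\ref{tensor}) is a case of Kostant's Laplacian method \cite{Kos}, and Theorem (\ref{many}) follows the usual proof of Dvoretzky's theorem. Commuting forms with noncommutative coefficients also appear, for another purpose, in \cite{OAI}. Lemma (\ref{chain}) combines the Wong sequences of \cite{IKQS} with the kind of differentiation used in the restriction theorems of Grauert--M\"ulich and Flenner \cite{Fle}.

Our conclusions amount to the non-vanishing of minors with integer coefficients, so from now on $\F=\C$. We close the introduction with three standard tools.

\begin{lemma}\label{basic}
Let $\theta=(\theta_1,\dots,\theta_k)$ act on $M$ as above.
\begin{enumerate}[label=(\alph*)]
\item The sequence is regular up to degree $D$ if and only if the Koszul homology $H_1(\theta;M)$ vanishes in degrees $\le D$. In particular, the order is irrelevant.
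\item It is regular up to degree $D$ if it is so on each quotient of a finite filtration of $M$.
\item If the pieces of $M$ are finite-dimensional, regularity up to degree $D$ is an open condition in algebraic families of commuting sequences.
\item If $(\theta_1,\theta_2,\dots)$ and $(\theta_1',\theta_2,\dots)$ are regular up to degree $D$, so is $(\theta_1\theta_1',\theta_2,\dots)$. If $(\theta_1^q,\theta_2,\dots)$ is regular up to degree $D$, then $\theta$ is regular up to degree $D-q\deg\theta_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\bar\theta$ omit $\theta_k$. Then $H_1(\theta;M)$ is an extension of the kernel of $\theta_k$ on $M/\bar\theta M$ by $H_1(\bar\theta;M)/\theta_kH_1(\bar\theta;M)$. Induction and Nakayama's lemma give (a), and (b) and (c) follow. For (d), move the first element to the end.
\end{proof}

\begin{fact}[\cite{Sta,Wat}]\label{strings}
Let $C=\C[z_1,\dots,z_m]/(z_1^{d_1},\dots,z_m^{d_m})$ have socle degree $\delta$, and let $x=\sum z_i$. As a $\C[x]$-module, $C$ is a direct sum of modules $(\C[x]/(x^a))(-j)$ with $2j+a-1=\delta$.
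\end{fact}

\begin{fact}[\cite{HT}, Theorem A and Section 9]\label{HT}
Let $s_1,\dots,s_l$ be a free semicircular system with respect to a faithful state. Let $q$ be a noncommutative polynomial with coefficients in a unital exact $C^*$-algebra. For independent normalized GUE matrices $G_1,\dots,G_l$ of size tending to infinity, $\|q(G_1,\dots,G_l)\|$ tends almost surely to $\|q(s_1,\dots,s_l)\|$. The norms are those of minimal tensor products.
\end{fact}

\section{Injectivity for tensor products}

\begin{notation}
Given integers $k,\omega\ge1$, we use the following.
\begin{enumerate}[itemsep=3pt]
\item $R=\C[y_1,\dots,y_k]$ with $\deg y_i=\omega$, and $\n=(y_1,\dots,y_k)$.
\item $X_\mu=R/\n^{\mu+1}$ for $\mu\ge0$. The \textit{center} of $X_\mu(-j)$ is $j+\mu\omega/2$.
\item A graded $R$-module of finite length has \textit{reach} $\gamma$ if it has a filtration whose quotients are modules $X_\mu(-j)$ with center at least $\gamma$. Every such module has reach $0$.
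\end{enumerate}
\end{notation}

For $k=1$, Fact (\ref{strings}) shows that a monomial complete intersection has reach $\delta/2$. The goal of this section is Theorem (\ref{many}), which produces a long regular sequence on a tensor product of modules of large reach. We begin with a test for reach.

\begin{lemma}\label{tor}
Let $M$ be a graded $R$-module of finite length. Suppose that $\Tor_1^R(M,X_\mu)$ vanishes in degrees $\le\gamma+\mu\omega/2$ for every $\mu\ge0$. Then $M$ has reach $\gamma-\omega$.
\end{lemma}

\begin{proof}
Let $F=R\otimes G\to M$ be a minimal free cover, with kernel $Z$. Then
$$
\Tor_1^R(M,X_\mu)=(Z\cap\n^{\mu+1}F)/\n^{\mu+1}Z.
$$
The case $\mu=0$ shows that $Z$ vanishes in degrees $\le\gamma$. Suppose that $\nu\ge1$ and $j+(\nu+1)\omega/2\le\gamma$. An element of $Z\cap(R\otimes G_{\le j})$ of degree $j+\nu\omega$ lies in $\n^\nu F$, and its degree is at most $\gamma+(\nu-1)\omega/2$. It therefore lies in $\n^\nu Z_j=0$.

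Let $\mu_j$ be the largest such $\nu$, or $0$ if there is none. By the above, the subquotient $RG_{\le j}/RG_{<j}$ of $M$ maps onto $X_{\mu_j}\otimes G_j$, with kernel in degrees $\ge j+(\mu_j+1)\omega$. Maximality gives $j+(\mu_j+2)\omega/2>\gamma$. Thus $X_{\mu_j}(-j)$ has center greater than $\gamma-\omega$, and the kernel is filtered by copies of $X_0$ in degrees greater than $\gamma$.
\end{proof}

Suppose that commuting operators $\theta_1,\dots,\theta_K$ act on a Hilbert space, and let $\partial$ be their Koszul differential. For a $1$-chain $u=(u_i)$ we have $\partial u=\sum\theta_iu_i$ and $\partial^*u=(\theta_j^*u_i-\theta_i^*u_j)_{i<j}$. Expanding gives
\begin{equation}\label{laplace}
\|\partial u\|^2+\|\partial^*u\|^2=\sum_{i,j}\big\langle[\theta_j^*,\theta_i]u_i,u_j\big\rangle+\sum_{i,j}\|\theta_j^*u_i\|^2 .
\end{equation}

\begin{prop}\label{tensor}
Let $M_1,\dots,M_L$ be $R$-modules of reach $\gamma_1,\dots,\gamma_L$ that vanish above degree $\Lambda$. Write $y_b^{(a)}$ for the action of $y_b$ on the $a$th factor of $M=\bigotimes M_a$. Given $k\times K$ matrices $\pi_1,\dots,\pi_L$, set
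$$
\theta_i=\sum_{a,b}(\pi_a)_{bi}\,y_b^{(a)},\qquad \beta=\max_{\pm}\Big\|\sum_a\pm(\pi_a^*\pi_a-I)\Big\|.
$$
Then $\theta_1,\dots,\theta_K$ is regular on $M$ up to degree $\sum\gamma_a-\beta\Lambda/2$. In particular, the $k$ operators $\sum_ay_i^{(a)}$ are regular up to degree $\sum\gamma_a$.
\end{prop}

\begin{proof}
By Lemma (\ref{basic})(b) we may take $M_a=X_{\mu_a}(-j_a)$. Identify $X_\mu$ with the forms of degree $\mu$ in $t_0,\dots,t_k$, where $y_b$ acts as $t_b\partial_0$. Use the inner product in which $\partial_b$ is adjoint to $t_b$. If $u_1,\dots,u_k$ have degree $p$ in $t_1,\dots,t_k$, then
$$
\sum_{b,b'}\big\langle[y_{b'}^*,y_b]u_b,u_{b'}\big\rangle=(\mu-p)\|u\|^2-\sum_{b,b'}\langle\partial_{b'}u_b,\partial_bu_{b'}\rangle\ge(\mu-2p)\|u\|^2,
$$
by Cauchy--Schwarz and the identity $\sum\|\partial_{b'}u_b\|^2=p\|u\|^2$.

On $M$, the commutators $[\theta_j^*,\theta_i]$ preserve the multidegree $(p_1,\dots,p_L)$. Since $|\mu_a-2p_a|\le\Lambda/\omega$, on a chain $u\in\C^K\otimes M$ of this multidegree the first sum in (\ref{laplace}) is at least
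$$
\sum_a(\mu_a-2p_a)\|\pi_au\|^2\ge\Big(\sum_a(\mu_a-2p_a)-\beta\Lambda/\omega\Big)\|u\|^2 .
$$
The degree of the chain is $D=\omega+\sum(j_a+\omega p_a)$, so $\omega\sum(\mu_a-2p_a)\ge2\sum\gamma_a-2D+2\omega$. This exceeds $\beta\Lambda$ in the stated range. Hence no nonzero cycle in that range is orthogonal to the boundaries, and $H_1$ vanishes there.
\end{proof}

\begin{theorem}\label{many}
For every $\eps>0$ there is $k$ with the following property. For any $L$ and any modules $M_1,\dots,M_L$ as in Proposition (\ref{tensor}), there are $L$ linear combinations of the $y_b^{(a)}$ that are regular on $\bigotimes M_a$ up to degree $\sum\gamma_a-\eps\Lambda L$.
\end{theorem}

\begin{proof}
Assume $\eps\le1$. Take $K=L$, and let the entries of the $\pi_a$ be independent complex Gaussians of variance $1/k$. Fix the signs and a unit vector $u\in\C^L$. Then $k\sum_a\pm(\|\pi_au\|^2-1)$ is a sum of $kL$ independent terms $\pm(\xi-1)$, with $\xi$ exponential of mean $1$. By Bernstein's inequality, its absolute value exceeds $\eps kL$ with probability at most $2e^{-c_0\eps^2kL}$, where $c_0>0$ is absolute.

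The norm of a Hermitian form is at most twice its largest absolute value on a $\frac14$-net of the unit sphere, and there is such a net with at most $81^L$ points (see \cite{Ver} for these facts). For large $k$ we have $2\cdot162^Le^{-c_0\eps^2kL}<1$ for all $L\ge1$. Some choice of the $\pi_a$ then has $\beta\le2\eps L$, and Proposition (\ref{tensor}) applies.
\end{proof}

\section{Injectivity for matrices of forms modulo squares}

\begin{notation}
We use the following.
\begin{enumerate}[itemsep=3pt]
\item $\Sq_t=\C[z_1,\dots,z_t]/(z_1^2,\dots,z_t^2)$. The square-free monomials $z^{\A}$ are declared orthonormal.
\item A \textit{matrix sequence} of size $\sigma$ and degree $E$ is a list $\ell_1,\dots,\ell_k$ of $\sigma\times\sigma$ matrices of forms of degree $E$. For a module $M$, it acts on $M\otimes(\C^\sigma)^{\otimes k}$, with $\ell_i$ using the $i$th copy of $\C^\sigma$. These operators commute, so they define an $R$-module with $\omega=E$.
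\end{enumerate}
\end{notation}

Replacing a matrix by a block diagonal sum of copies of itself replaces the module by a direct sum of copies. We may therefore pass from any size to a multiple of it. This section is devoted to the following result.

\begin{theorem}\label{squares}
Let $k\ge1$, $0<\eps<1/2$ and $0<\eta\le\eps/k$. For all large $T$, and all integers $0\le t\le T$ and $\eta T\le E\le\eps T/k$, there is a matrix sequence of degree $E$ for which $\Sq_t\otimes(\C^\sigma)^{\otimes k}$ has reach $t/2-2\eps T$.
\end{theorem}

For a graded $R$-module $H$ and $N\ge1$, consider the complex
\begin{equation}\label{complex}
\textstyle\bigwedge^2\C^k\otimes\Sym^{N-1}\C^k\otimes H_{j-E}\xrightarrow{\ \Psi\ }\Sym^N\C^k\otimes H_j\xrightarrow{\ \Phi\ }H_{j+NE}.
\end{equation}
Here $\Phi(y^\alpha\otimes h)=y^\alpha h$, and $\Psi$ sends $(y_i\wedge y_{i'})\otimes y^\alpha\otimes h$ to $y_iy^\alpha\otimes y_{i'}h-y_{i'}y^\alpha\otimes y_ih$. The ideal $\n^N$ is linearly presented, so the cokernel of $\Psi$ is $(\n^N\otimes_RH)_{j+NE}$. The homology of (\ref{complex}) is therefore $\Tor_1^R(H,X_{N-1})_{j+NE}$. By Lemma (\ref{tor}) with $\gamma=t/2-\eps T$, it suffices to make (\ref{complex}) exact whenever
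\begin{equation}\label{range}
j\ge0,\qquad N\ge1,\qquad 2j+(N+1)E\le t-2\eps T .
\end{equation}

We first achieve this with operators in place of matrices. Take two letters $\A$ and $\A'$ for each $E$-element subset $\A\subseteq\{1,\dots,t\}$. Let $\mathcal F$ be the Hilbert space with the words in these letters as an orthonormal basis. Let $c_a$ be the operator that prefixes the letter $a$, so that $c_a^*c_b=\delta_{ab}$. Put $H=\Sq_t\otimes\mathcal F^{\otimes k}$, graded by its first factor. On $H_j$, for $j+E\le t$, define
$$
U_i=\binom{t-j}{E}^{-1/2}\sum_{\A}z^{\A}\otimes c_{\A}^{(i)},\qquad
V_i=\binom{t-j}{E}^{-1/2}\sum_{\A}z^{\A}\otimes\big(c_{\A'}^{(i)}\big)^*,
$$
where the superscript selects a copy of $\mathcal F$. On the remaining pieces both operators are zero. Operators $U$ or $V$ with different indices commute.

\begin{lemma}\label{estimates}
The following hold on $H_j$ when $j+E\le t$.
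\begin{enumerate}[label=(\alph*)]
\item $U_i$ is an isometry, and $V_iU_i=0$.
\item $\|V_i\|^2=\binom tj\big/\binom t{j+E}$.
\item $\|[U_{i'}^*,U_i]\|\le E/(t-j)$ for $i\ne i'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from $c_a^*c_b=\delta_{ab}$. The same relation shows that $V_iV_i^*$ is the scalar $\binom{j+E}{E}/\binom{t-j}{E}$ on $H_{j+E}$, which gives (b).

The commutator in (c) is $\sum c_{\B}^{(i)}K_{\B\A}\,(c_{\A}^{(i')})^*$, where
$$
K_{\B\A}=\binom{t-j}{E}^{-1}(z^{\A})^*z^{\B}-\binom{t-j+E}{E}^{-1}z^{\B}(z^{\A})^* .
$$
A row of isometries with orthogonal ranges has norm $1$, so it suffices to bound the block matrix $K=(K_{\B\A})$. Its rows and columns are indexed by pairs $(\I,\A)$ with $|\I|=j$ and $|\A|=E$. A nonzero entry joins pairs with the same sets $\I\setminus\A$ and $\A\setminus\I$. Fix these two sets, and let $s=|\A\setminus\I|$. A pair is then determined by $\A\cap\I$, an $(E-s)$-element subset of a set with $t-j+E-2s$ elements.

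On this block, the first term of $K$ is $\binom{t-j}{E}^{-1}$ times the disjointness matrix of these subsets. If $s\ge1$, the second term vanishes, and the row and column sums are $\binom{t-j-s}{E-s}/\binom{t-j}{E}\le E/(t-j)$. If $s=0$, the eigenvalues of the first term are $(-1)^l\binom{t-j-l}{E-l}/\binom{t-j}{E}$ for $0\le l\le E$, by the known spectrum of Kneser graphs \cite[Theorem 9.4.3]{GR}. The case $l=0$ corresponds to the constant vector. The second term subtracts the projection onto that vector, which proves (c).
\end{proof}

\begin{lemma}\label{free}
Let $y_i$ act on $H$ by $\ell_i=U_i+V_i$. If $T$ is large, the operator $\Delta=\Phi^*\Phi+\Psi\Psi^*$ of (\ref{complex}) is invertible whenever (\ref{range}) holds.
\end{lemma}

\begin{proof}
Suppose not. Along a sequence $T\to\infty$ we then have data $(t,E,j,N)$ and unit vectors $u_T$ with $\|\Phi u_T\|+\|\Psi^*u_T\|\to0$. Both $N$ and $q=\lfloor j/E\rfloor$ are at most $1/\eta$, so we may assume that they are constant.

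We first replace $\ell_i$ by $U_i$. By (\ref{range}), we have $j+E\le t/2-\eps T$, and $j+E\le j+sE\le t-j-E$ for $1\le s\le N$. It follows that $\binom tj/\binom t{j+sE}$ and $\binom t{j-E}/\binom tj$ are at most $(1-2\eps)^E$, which tends to $0$. Lemma (\ref{estimates})(a) gives
$$
\ell^\alpha=\sum_{\alpha'\le\alpha}U^{\alpha-\alpha'}V^{\alpha'},
$$
and (b) gives $\|V^{\alpha'}\|^2\le\binom tj/\binom t{j+|\alpha'|E}$ on $H_j$. Thus $\Phi$ and $\Psi$ differ by $o(1)$ in norm from the corresponding maps for $U_1,\dots,U_k$. From now on we use the latter maps.

In every degree $j'\le j+NE$ we have $t-j'\ge2\eps T\ge2kE$. So (\ref{laplace}) and Lemma (\ref{estimates})(a), (c) give, for $1$-chains $u\in H_{j'}^k$,
\begin{equation}\label{gap}
\|\partial u\|^2+\|\partial^*u\|^2\ge\tfrac12\|u\|^2 .
\end{equation}
For $0\le s\le q+N$, let $\mathcal H_s$ be the Hilbert space ultraproduct of the spaces $H_{j+(s-q)E}$ along a fixed non-principal ultrafilter. The $U_i$ make $\mathcal H=\bigoplus\mathcal H_s$ a graded $R$-module with $\omega=1$.

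Inequality (\ref{gap}) passes to $\mathcal H$. It makes the Koszul Laplacian on $1$-chains invertible in degrees $\le q+N$, so every $1$-cycle in those degrees is a boundary. Filtering $X_{N-1}$ by copies of the residue field, we obtain $\Tor_1^R(\mathcal H,X_{N-1})_{q+N}=0$. The unit vector $(u_T)$ of the ultraproduct therefore lies in $\ker\Phi=\operatorname{im}\Psi$. It is also orthogonal to $\operatorname{im}\Psi$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem (\ref{squares})]
Up to a scalar, the real and imaginary parts of the operators $c_{\A}+c_{\A'}^*$ form a free semicircular system, and the vacuum state is faithful on the $C^*$-algebra that they generate \cite[Section 2.6]{VDN}. This algebra lies in the nuclear Cuntz--Toeplitz algebra. Hence it is exact, as are its minimal tensor products with itself and with matrix algebras \cite{BO}.

Fix a large $T$, and fix $t$ and $E$. Each of the finitely many operators $\Delta$ in Lemma (\ref{free}) is a polynomial with matrix coefficients in the $k$ semicircular systems. It satisfies $\|\lambda-\Delta\|<\lambda$ for a large scalar $\lambda$. Apply Fact (\ref{HT}) to the first system, with the other systems in the coefficient algebra. This replaces the first system by finite Hermitian matrices and preserves all these strict inequalities. Do the same for the other systems in turn.

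The resulting $\ell_i$ commute, and each $\Delta$ is still invertible. Thus (\ref{complex}) is exact in the range (\ref{range}). Rescaling the graded pieces removes the factors $\binom{t-j}{E}^{-1/2}$, and passing to a common size gives the required matrix sequence.
\end{proof}

\section{Injectivity for general forms of small degree}

\begin{notation}
We use the following.
\begin{enumerate}[itemsep=3pt]
\item $S=\C[x_1,\dots,x_T,y_1,\dots,y_k]$ is standard graded, with $p=T+k$ variables and irrelevant ideal $\m$. The modules $X_\mu$ are taken with $\omega=1$.
\item $B=\C[x_1,\dots,x_T]/(x_1^{a_1},\dots,x_T^{a_T})$ with $1\le a_i\le b$, and $\delta=\sum(a_i-1)$.
\end{enumerate}
\end{notation}

We will prove the following theorem. Its point is that the degree of the forms can be much smaller than $b$.

\begin{theorem}\label{small}
For all $k\ge1$ and $\eps>0$ there are $T$ and $b_0$ with the following property. Let $b\ge b_0$ and $(\log b)^2\le e\le b^{1/3}$. For each $B$ and $\mu$, general forms $g_1,\dots,g_k\in S$ of prescribed degrees in $\{e,e+1\}$ are regular on $B\otimes X_\mu$ up to degree $(\delta+\mu)/2-\eps Tb$.
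\end{theorem}

We choose the constants as follows. First fix an integer $J\ge\max\{2,16k/\eps\}$. Next take $T\ge\max\{k,k/\eps\}$ so large that Theorem (\ref{squares}) holds with $1/J^2$ in place of $\eps$ and with $\eta=1/(2kJ^3)$, and that there is a multiple $\kappa$ of $J!$ with
$$
\frac{T}{2kJ^2}\le\kappa\le\frac{T}{kJ^2}.
$$
None of these depend on $b$. Finally, for large $b$, choose a multiple $h$ of $e(e+1)$ with $b/J\le h\le2b/J$, and put $\Omega=\kappa h$.

\begin{prop}\label{matrices}
There is a size $\sigma$, depending only on $k$, $J$ and $T$, with the following property. For each $B$ and $\mu$, some matrix sequence $\lambda_1,\dots,\lambda_k$ over $S$ of size $\sigma$ and degree $\Omega$ is regular on $B\otimes X_\mu\otimes(\C^\sigma)^{\otimes k}$ up to degree $(\delta+\mu)/2-3Th$.
\end{prop}

\begin{proof}
We take $\lambda_i=\ell_i+y_i^\Omega$, where the entries of $\ell_i$ are polynomials in $x_1^h,\dots,x_T^h$. Sorting exponents modulo $h$ splits $\C[x_i]/(x_i^{a_i})$ into strings for $x_i^h$. Each string has at most $J$ elements, and its mean degree is at least $(a_i-h)/2$. Thus $B$ is a direct sum of tensor products $B'$ of strings. By Lemma (\ref{basic})(c), it is enough to treat each $B'$ separately.

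We degenerate $B'$ to a sum of square-free algebras. Let $v_0,\dots,v_{q-1}$ be a string for $x_i^h$. Let $\Theta$ multiply $v_l$ by $\zeta^{(2l-q+1)^3}$, where $\zeta\ne0$. For $1\le s\le J$, the operator $z_{i,s}=\zeta^{-2s^3}\,\Theta\,x_i^{sh}\,\Theta^{-1}$ acts by
$$
v_l\longmapsto\zeta^{6s(2l+s-q+1)^2}\,v_{l+s}.
$$
At $\zeta=0$ only the maps $v_l\mapsto v_{q-1-l}$ survive. The string then splits into such pairs and possibly a middle element, all with the same mean degree. So at $\zeta=0$ the module $B'$ is a direct sum of modules
$$
(\Sq_{t_1}\otimes\dots\otimes\Sq_{t_J})(-j),\qquad t_s\le T,\qquad j+\sum_s\frac{sh\,t_s}{2}\ge\frac{\delta-Th}{2},
$$
where the variables of $\Sq_{t_s}$ are among the $z_{i,s}$ and have degree $sh$.

Consider one such summand. Apply Theorem (\ref{squares}) to $\Sq_{t_s}$ with $E=\kappa/s$, using one size $\sigma_0$ for all possible $s$ and $t_s$. In the present grading this gives matrices of degree $\Omega$ and reach $sh(t_s/2-2T/J^2)$. Let $\ell_i$ be the sum over $s$ of the $i$th matrices, each acting on its own factor of $\C^\sigma=(\C^{\sigma_0})^{\otimes J}$.

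As a module over $\C[y_1^\Omega,\dots,y_k^\Omega]$, the ring $X_\mu$ has reach $(\mu-\Omega)/2$. Indeed, a monomial $y^\alpha$ with all exponents below $\Omega$ generates a summand with center $|\alpha|+\frac\Omega2\lfloor(\mu-|\alpha|)/\Omega\rfloor$. By Proposition (\ref{tensor}), the operators $\ell_i+y_i^\Omega$ are regular on our summand, tensored with $X_\mu\otimes(\C^\sigma)^{\otimes k}$, up to degree
$$
\frac{\delta-Th}{2}-2Th+\frac{\mu-\Omega}{2}\ \ge\ \frac{\delta+\mu}{2}-3Th .
$$

By Lemma (\ref{basic})(c), general matrices whose entries are polynomials of degree $\Omega$ in the symbols $z_{i,s}$ work for all the summands at once. They continue to work for some $\zeta\ne0$. Undoing the conjugation gives the required matrices for $B'$.
\end{proof}

Three lemmas will let us trade a matrix for a form. The first controls socles.

\begin{lemma}\label{socle}
Let $D\le\delta-kb$. Let $N$ be a direct sum of copies of $B\otimes X_\mu$, and let $\theta$ be a sequence of at most $k$ $S$-linear endomorphisms that is regular on $N$ up to degree $D$. Then $N/\theta N$ has no socle in degrees $\le D-2$.
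\end{lemma}

\begin{proof}
Write $H^i(N)_j$ for the cohomology at $\bigwedge^i\C^p\otimes N_j$ of the Koszul cochain complex on the variables of $S$. Thus $H^0$ is the socle. For $\C[x]/(x^a)$, the group $H^0$ lies in degree $a-1$ and $H^1$ lies in degree $0$. By the K\"unneth formula, $H^i(N)_j=0$ for $i\le k$ and $j<\delta-kb$, and in particular for $j\le D-2$.

It is enough to show that dividing by $\theta_1$ preserves this vanishing for $j\le D-2$, with the bound on $i$ lowered by one. Lift a cocycle of $N/\theta_1N$ to $u\in\bigwedge^i\C^p\otimes N_j$, and write $du=\theta_1u'$. Since $\theta_1$ is injective into degree $j+2$, the element $u'$ is a cocycle. Its degree is at most $j$, so $u'=du''$. Then $u-\theta_1u''$ is a cocycle of $N$, and hence a coboundary.
\end{proof}

The second lemma shows that an injective matrix forces all subspaces to grow.

\begin{lemma}\label{growth}
Let $N$ be a graded $S$-module of finite length. Let $\lambda$ be a $\sigma\times\sigma$ matrix of forms of degree $\Omega$ that is regular on $N^\sigma$ up to degree $D$. Assume that $Q=N^\sigma/\lambda N^\sigma$ has no socle in degrees $\le D-2$. If $j+\Omega+ph\le D-1$, then every subspace $Y\subseteq N_j$ satisfies
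$$
\dim S_\Omega Y\ge\big(1+(2p^\kappa)^{-2-j/\Omega}\big)\dim Y .
$$
\end{lemma}

\begin{proof}
The $h$th powers of the variables have at most $\nu=p^\kappa$ products of length $\kappa$, and these generate an ideal containing $\m^{\Omega+ph}$. By the assumption on the socle, no nonzero element of $Q$ of degree $\le j$ is killed by all these products. Hence $\dim S_\Omega W\ge(\dim W)/\nu$ for every subspace $W$ of a piece of $Q$ of degree $\le j$.

Filter $N^\sigma$ by the submodules $\lambda^iN^\sigma$. In degrees $\le D$, the $i$th quotient is $Q(-i\Omega)$. Let $u_i$ and $u_i'$ be the dimensions of the $i$th quotients of $Y^\sigma$ and $(S_\Omega Y)^\sigma$, and put $u_{-1}=0$. The space $(S_\Omega Y)^\sigma$ contains both $\lambda Y^\sigma$ and $S_\Omega Y^\sigma$, so $u_i'\ge u_{i-1}$ and $u_i'\ge u_i/\nu$. For each $i$ we get
$$
\Gamma:=\sigma(\dim S_\Omega Y-\dim Y)=\sum_l(u_l'-u_{l-1})\ge u_i/\nu-u_{i-1}.
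$$
By induction, $u_i\le(2\nu)^{i+1}\Gamma$. Summing over $0\le i\le j/\Omega$ gives $\sigma\dim Y\le(2\nu)^{2+j/\Omega}\,\Gamma$.
\end{proof}

The third lemma is the key ingredient. A kernel of a general form produces a long chain of subspaces, all in a single degree.

\begin{lemma}\label{chain}
Let $N$ be a graded $S$-module of finite length with no socle in degrees $<j+w$. Suppose that every form of degree $e$ has a nonzero kernel on $N_j$. Then there are $g\in S_e$ and nonzero subspaces $Y_0,\dots,Y_w$ of $N_{j+w}$ such that
$$
S_eY_i\subseteq gY_{i+1}\qquad\text{for }0\le i<w .
$$
\end{lemma}

\begin{proof}
For each monomial $m$ of degree $e$, take an indeterminate $c_m$ and put $\partial_m=\partial/\partial c_m$. The universal form $G=\sum c_mm$ acts on $N[c]$. Let $\K_s$ be its kernel on $N_{j+s}[c]$. By Cramer's rule, $\K_0\ne0$. Choose $g\in S_e$ at whose coefficients some element of $\K_0$ does not vanish.

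Let $x,x'$ be variables of $S$ and let $m$ be a monomial of degree $e-1$. The operator
$$
\xi=x\,\partial_{x'm}-x'\,\partial_{xm}
$$
commutes with $G$ and with all the derivatives. In particular, $\xi\K_s\subseteq\K_{s+1}$. Since $\m^e$ is linearly presented, each operator $m'\partial_m-m\,\partial_{m'}$ is a combination of such $\xi$ with coefficients in $S_{e-1}$.

Let $u\in\K_s$, and let $\partial^\alpha$ have order $i$. Applying $\partial_m\partial^\alpha$ to $Gu=0$ gives
$$
G\,\partial_m\partial^\alpha u+m\,\partial^\alpha u+\sum_{m'}\alpha_{m'}\,m'\partial_m\,\partial^{\alpha-m'}u=0,
$$
where $\partial^{\alpha-m'}$ omits one factor $\partial_{m'}$. Replace each $m'\partial_m$ by $m\,\partial_{m'}$. This shows that $G\,\partial_m\partial^\alpha u+(i+1)m\,\partial^\alpha u$ is an $S_{e-1}$-combination of derivatives of order $i-1$ of elements of $\K_{s+1}$.

Let $W_{i,s}\subseteq N_{j+s}$ be the span of the values at $g$ of the derivatives of order $\le i$ of elements of $\K_s$. Put $W_{-1,s}=0$. We have proved that
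\begin{equation}\label{step}
S_eW_{i,s}\subseteq gW_{i+1,s}+S_{e-1}W_{i-1,s+1}.
\end{equation}
Define $Y_i=\sum_{s=0}^iS_{w-s}W_{i-s,s}$. Each $Y_i$ contains $S_wW_{0,0}$, which is nonzero by the assumption on the socle. For $s\le i<w$, multiplying (\ref{step}) by $S_{w-s}$ gives
$$
S_eS_{w-s}W_{i-s,s}\subseteq gY_{i+1}+S_eS_{w-s-1}W_{i-s-1,s+1}.
$$
The last term vanishes when $s=i$, and descending induction on $s$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem (\ref{small})]
If $\mu>\delta-2\eps Tb$, the claim concerns only degrees $\le\mu$. In those degrees $B\otimes X_\mu$ agrees with $B[y_1,\dots,y_k]$, and powers of the $y_i$ form a regular sequence. So assume $\mu\le\delta-2\eps Tb$. Then $(\delta+\mu)/2\le\delta-kb$, and Lemma (\ref{socle}) is available in all the degrees below.

We start from Proposition (\ref{matrices}) and replace the matrices one at a time. Suppose that $g_1,\dots,g_{i-1},\lambda_i,\dots,\lambda_k$ is regular on $B\otimes X_\mu\otimes(\C^\sigma)^{\otimes(k-i+1)}$ up to degree $D\le(\delta+\mu)/2$. Put
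$$
N=\big(B\otimes X_\mu\otimes(\C^\sigma)^{\otimes(k-i)}\big)\big/(g_1,\dots,g_{i-1},\lambda_{i+1},\dots,\lambda_k).
$$
By Lemma (\ref{basic})(a), $\lambda_i$ is regular on $N^\sigma$ up to degree $D$. By Lemma (\ref{socle}), neither $N$ nor $N^\sigma/\lambda_iN^\sigma$ has socle in degrees $\le D-2$.

Let $e'\in\{e,e+1\}$ be the prescribed degree of $g_i$, and let $j\le D-2\Omega-ph-1$. We claim that a general form of degree $e'$ is injective on $N_j$. If not, Lemma (\ref{chain}) with $w=\Omega$ provides $g$ and nonzero subspaces $Y_0,\dots,Y_\Omega$ of $N_{j+\Omega}$. With $q=\Omega/e'$, iteration gives $S_\Omega Y_l\subseteq g^qY_{l+q}$. Lemma (\ref{growth}) now yields
$$
\dim Y_{l+q}\ge(1+\rho)\dim Y_l,\qquad\text{where }\rho=(2p^\kappa)^{-2-TJ/\kappa},
$$
because $(j+\Omega)/\Omega\le Tb/\Omega\le TJ/\kappa$. Consequently
$$
(1+\rho)^{e'}\le\dim Y_\Omega\le\dim N\le\sigma^kb^T(Tb+1)^k .
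$$
Here $\rho$ and $\sigma$ do not depend on $b$, while $e'\ge(\log b)^2$. This is impossible for large $b$, and the claim follows.

We may therefore replace $\lambda_i$ by a general $g_i$, at the cost of lowering $D$ by $2\Omega+ph+1\le5Th$. After $k$ steps, the total loss from $(\delta+\mu)/2$ is at most $(3+5k)Th\le16kTb/J\le\eps Tb$.
\end{proof}

\section{Injectivity for general linear forms}

In this section we construct complete intersections of large reach, and then prove Theorems (\ref{ci}) and (\ref{main}). The forms of the last section have to be made linear, and we do so by adjoining roots.

\begin{example}
Adjoin variables with the quadratic relations $w_1^2=x_1x_2$, $w_2^2=x_3x_4$ and $w_3^2=w_1w_2$. Then $x_1x_2x_3x_4=w_3^4$. So three more quadrics and three more variables turn this quartic into a power of a linear form.
\end{example}

\begin{lemma}\label{roots}
Let $q\ge2$, let $e$ be a power of $q$, and let $g$ be a form of degree $e$ in a polynomial ring $S$ with $p$ variables. Then $g$ is the $e$th power of a linear form in some ring
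$$
S[w_1,\dots,w_t]/(w_1^q-h_1,\dots,w_t^q-h_t),\qquad t\le2e(e+1)^p,
$$
where $h_i\in S[w_1,\dots,w_{i-1}]$ is a form of degree $q$.
\end{lemma}

\begin{proof}
Given a product of $e$ linear forms, arrange the factors in groups of $q$ and adjoin a $q$th root of the product of each group. The original product becomes the $q$th power of a product of $e/q$ linear forms. Repeating this makes it the $e$th power of a linear form, using fewer than $e$ new variables.

Apply this to each of the at most $(e+1)^p$ terms of $g$. A sum of two $e$th powers of linear forms factors into $e$ linear forms, so the same procedure lets us add up the terms one at a time.
\end{proof}

\begin{theorem}\label{block}
For all $k\ge1$ and $\eps>0$ there is $m$ with the following property. Given degrees $1\le d_1,\dots,d_m\le d$, put $\delta=\sum(d_j-1)$. Then there is an Artinian complete intersection $M$ of these degrees, in $m$ variables, with $k$ linear forms that make it an $R$-module of reach $\delta/2-2\eps md$.
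\end{theorem}

\begin{proof}
We may assume $\delta>4\eps md$. Take $T$ and $S$ from Theorem (\ref{small}). Let $m=Tm_0$, where $m_0$ is large in terms of $k$ and $\eps$ only. Put $b=m_0d$ and $e_0=\lceil(\log b)^2\rceil$. We set aside $t$ of the degrees and choose $e$, according to two cases.

\smallskip
\textit{Case 1: at least $k$ of the $d_j$ are $\ge e_0^2$.} Set aside $t=k$ of these, and let $e=e_0$.

\smallskip
\textit{Case 2: fewer than $k$ of the $d_j$ are $\ge e_0^2$.} Then $4\eps md<kd+me_0^2$, so $d\le e_0^2/\eps$. For large $m_0$ this forces $d\le(\log m_0)^5$. At least $4\eps m$ of the degrees exceed $1$, so some $q\ge2$ occurs at least $4\eps m/d$ times. Let $e$ be a power of $q$ with $e_0\le e\le de_0$, and set aside $t=2ke(e+1)^{T+k}$ copies of $q$. This is possible because $t$ is bounded by a fixed power of $\log m_0$.

\smallskip
In both cases $e_0\le e\le b^{1/3}$. Let $C_0=\C[z]/(z_j^{d_j})$ be the monomial complete intersection on the remaining degrees. Its socle degree $\delta_0$ is at least $\delta-td$. Split its variables into $T$ groups of size at most $m_0$, and let $x_i$ act as the sum of the $i$th group. By Fact (\ref{strings}), $C_0$ is a direct sum of shifted modules $B$ as in Section 4, each with mean degree $\delta_0/2$. By Theorem (\ref{small}), any $k$ general forms of $S$ with degrees in $\{e,e+1\}$ are regular on $C_0\otimes X_\mu$ up to degree
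$$
D_\mu=(\delta_0+\mu)/2-\eps md,\qquad\text{for all }0\le\mu\le\delta .
$$

Next we construct an extension $S'$ of $S$ by $t$ variables $w_i$. Each $w_i$ satisfies one monic equation in the earlier variables, and the degrees of these equations are the ones set aside. We also construct linear forms $v_1,\dots,v_k\in S'$ such that certain powers $v_i^{q_i}=G_i$ lie in $S$ and are regular on $C_0\otimes X_\mu$ up to degree $D_\mu$.

In Case 1, write each degree set aside as $q_i=\alpha_ie+\beta_i(e+1)$ with $\alpha_i,\beta_i\ge0$. Let $G_i=g_i^{\alpha_i}(g_i')^{\beta_i}$, where $g_i$ and $g_i'$ are general of degrees $e$ and $e+1$. The $G_i$ are regular up to degree $D_\mu$ by Lemma (\ref{basic})(d). Adjoin $v_i=w_i$ with $w_i^{q_i}=G_i$.

In Case 2, let the $G_i$ be general of degree $q_i=e$, and apply Lemma (\ref{roots}) to each of them. Any unused variable gets the equation $w^q=0$.

In either case, $td+\sum q_i+1\le\eps md$ when $m_0$ is large.

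The ring $S'$ is free over $S$, with a basis in non-negative degrees. So the $v_i^{q_i}$ are regular on $(C_0\otimes X_\mu)\otimes_SS'$ up to degree $D_\mu$. By Lemma (\ref{basic})(d), the $v_i$ are regular on this module up to degree
$$
D_\mu-\sum q_i\ge\gamma+\mu/2,\qquad\text{where }\gamma=\delta/2-2\eps md+1 .
$$
The module itself is the quotient of $\C[z,w]\otimes X_\mu$ by a regular sequence, namely the $z_j^{d_j}$ and the equations of the $w_i$. We have thus found $m$ forms of degrees $d_1,\dots,d_m$ and $k$ linear forms in $\C[z,w,y]$ that are regular on $\C[z,w]\otimes X_\mu$ up to degree $\gamma+\mu/2$, for all $\mu\le\delta$.

By Lemma (\ref{basic})(c), we may take these $m+k$ forms to be general. They are then a regular sequence in $\C[z,w,y]$, and the quotient $M$ is a complete intersection of the required kind. Their Koszul complex is a free resolution of $M$ over $R=\C[y]$. Hence $\Tor_1^R(M,X_\mu)$ vanishes in degrees $\le\gamma+\mu/2$ for $\mu\le\delta$. For $\mu>\delta$ this is automatic, because $\Tor_1^R(M,X_\mu)\subseteq\n^{\mu+1}\otimes_RM$ begins in degree $\mu+1$. Lemma (\ref{tor}) finishes the proof.
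\end{proof}

\begin{proof}[Proof of Theorem (\ref{ci})]
Assume $\eps\le1$. Take $k$ from Theorem (\ref{many}), take $m$ from Theorem (\ref{block}), and put $c=\eps/m$. There is nothing to prove unless $n\ge m/\eps$.

Divide the $n$ degrees into $L=\lfloor n/m\rfloor$ groups of size $m$ and a remainder. Let $M_1,\dots,M_L$ be the complete intersections that Theorem (\ref{block}) provides for the groups. Let $M_0$ be the monomial complete intersection on the remainder. The product $M_0\otimes\dots\otimes M_L$ is a complete intersection of the given degrees.

Apply Theorem (\ref{many}) to $M_1,\dots,M_L$ with $\Lambda=md$. Tensoring with $M_0$ does not lower the range of regularity. We obtain $L\ge\lfloor cn\rfloor$ linear forms that are regular on the product up to degree
$$
\frac{\delta-md}{2}-2\eps nd-\eps nd\ \ge\ \frac\delta2-4\eps nd .
$$
Together with the $n$ defining forms, they are regular on $P_n$ up to this degree. By Lemma (\ref{basic})(c), the same holds for general forms. Finally, replace $\eps$ by $\eps/4$.
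\end{proof}

\begin{proof}[Proof of Theorem (\ref{main})]
Let $c'$ be the constant of Theorem (\ref{ci}) for $\eps/2$, and let $c=c'/2$. Then $r-n+1\le c'(n+1)$. Put $D_0=\tau-\eps nd_{n+1}$.

Apply Theorem (\ref{ci}) in $n+1$ variables, with the degrees $d_1,\dots,d_{n+1}$. By Lemma (\ref{basic})(a) and (d), there are forms $f_1,\dots,f_{n+1}$ and nonzero linear forms $v_0,v_{n+2},\dots,v_r,v$ such that
$$
v_0,\ f_1,\dots,f_{n+1},\ v_{n+2}^{d_{n+2}},\dots,v_r^{d_r},\ v
$$
is regular on $P_{n+1}$ up to degree $D_0$. Divide by $v_0$ and use Lemma (\ref{basic})(c). It follows that a general sequence $f_1,\dots,f_r,v$ is regular on $P_n$ up to degree $D_0$.

This proves (b) for $D\le D_0$. It also shows that in these degrees $\dim A_D$ is the coefficient of $t^D$ in $\prod(1-t^{d_i})/(1-t)^n$. If one of these dimensions is zero, so are all later ones. Truncation therefore changes nothing in this range, and (a) holds for $D\le D_0$.

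Now let $D>\tau$. By Fact (\ref{strings}), the monomial complete intersection of degrees $d_1,\dots,d_{n+1}$, divided by the sum of its variables, vanishes in degree $D$. By semicontinuity $A_D=0$, which gives (b). The same fact shows that $\prod_{i\le n+1}(1-t^{d_i})/(1-t)^n$ has a non-positive coefficient in degree $\lfloor\tau\rfloor+1$. Multiplying a series by $1-t^{d_i}$ cannot postpone its first non-positive coefficient. So the right-hand side of (\ref{froberg}) also vanishes in degree $D$.
\end{proof}

We end by stating the equigenerated case, for comparison with the degree $(\frac13+o(1))n(d-1)$ at which powers of linear forms fail.

\begin{corollary}
Let $n\to\infty$, let $1\le k=o(n)$, and let $d\ge2$ be arbitrary. Let $A$ be the quotient of $P_n$ by $n+k$ general forms of degree $d$. Then (\ref{froberg}) holds for $A$ in all but $o(nd)$ degrees. Moreover, the first degree into which multiplication by a general linear form is not injective is $(\frac12+o(1))\,n(d-1)$.
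\end{corollary}

\begin{proof}
Apply Theorem (\ref{main}) for each fixed $\eps$. For the last statement, injectivity up to degree $\tau-\eps nd$ gives the lower bound. The vanishing of $A$ above degree $\tau=(n+1)(d-1)/2$ gives the upper bound.
\end{proof}

\end{document}
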